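\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Explore}{\mathbf{Explore}}

\title{A Short Proof That Induced-Subgraph Freeness\\ Is Testable in Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peng and Yu recently showed that, for each fixed nonempty graph $H$,
induced-$H$-freeness of an outerplanar graph of arbitrary maximum degree can be
tested with $\eps^{-O_H(1)}$ queries in the \emph{random-neighbor model}. We give
a short, self-contained proof of this theorem. Our tester repeats one random
exploration of depth $|V(H)|$ and uses no partition oracle. A single argument
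handles connected and disconnected $H$, with or without isolated vertices.

The proof also yields their one-sided tester in the \emph{adjacency-list model}.
In both models it gives the explicit bound $O_H(\eps^{-10|V(H)|-10})$.
\end{abstract}

\section{Introduction}

A \emph{property tester} reads a small part of a graph and must tell graphs that
have a property from graphs that need many edits to acquire it~\cite{GGR98}. One
of the basic properties studied in this way is \emph{induced-$H$-freeness}: no
set of vertices induces a given graph $H$. It is testable with a constant number
of queries in dense graphs~\cite{AFKS00}, and in bounded-degree graphs that
exclude a fixed minor~\cite{CSS09}.

In sparse graphs with no degree bound, a tester cannot read whole neighborhoods.
One line of work samples them instead. In the \emph{random-neighbor model},
Czumaj, Monemizadeh, Onak, and Sohler~\cite{CMOS11} tested bipartiteness of
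planar graphs with a constant number of queries. Czumaj and Sohler~\cite{CS19}
did the same for non-induced $H$-freeness in minor-free graphs. Their result has
been extended to all monotone properties by Esperet and Norin~\cite{EN22}, and to
classes of bounded expansion by Humeau et al.~\cite{HKMPV25}. These results do
not apply to induced copies, whose nonedges must also be verified.

Another line of work cuts the input so that its high-degree vertices lie in
different components. This gives $\operatorname{poly}(\log n)$-query testers in
the \emph{adjacency-list model} for every property of forests, by Kusumoto and
Yoshida~\cite{KY14}, and of outerplanar graphs, by Babu, Khoury, and
Newman~\cite{BKN16}.

Peng and Yu~\cite{PY26} combined the two approaches to test induced-$H$-freeness
of outerplanar graphs with a number of queries independent of $n$. Their tester
computes a variant of the decomposition of~\cite{BKN16} locally, using multiway
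cuts and the partition oracle of Kumar, Seshadhri, and Stolman~\cite{KSS21}. For
disconnected $H$ they prove a further structural dichotomy and design a second
tester with its own search routines. We know of no other proof of their result.

\subsection{Our Contributions}

We give a simpler proof of both main theorems of~\cite{PY26}. The distance is the
one used there. An $n$-vertex graph is \emph{$\eps$-far} if more than $\eps n$
edge insertions and deletions are needed to make it induced-$H$-free, and the
edited graph is not required to be outerplanar.

\begin{theorem}[Random-neighbor model]\label{thm:rn}
Let $H$ be a graph with $h\ge1$ vertices and let $\eps\in(0,1)$. On outerplanar
graphs, induced-$H$-freeness has a two-sided $\eps$-tester that makes
$O_H(\eps^{-10h-10})$ random-neighbor queries.
\end{theorem}

Two-sided error cannot be avoided in this model, even when $H$ is the
three-vertex path; see~\cite{PY26}. With adjacency lists it can be avoided.

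\begin{theorem}[Adjacency-list model]\label{thm:al}
Let $H$ be a graph with $h\ge1$ vertices and let $\eps\in(0,1)$. On outerplanar
graphs, induced-$H$-freeness has a one-sided $\eps$-tester that makes
$O_H(\eps^{-10h-10})$ adjacency-list queries.
\end{theorem}

The only outside facts we need are textbook properties of outerplanar graphs,
listed in Section~\ref{sec:pre}.

\subsection{Proof overview and main ideas}

Call a vertex \emph{heavy} if its degree exceeds a threshold
$d=O_H(\eps^{-2})$, and \emph{light} otherwise. The tester explores from random
vertices, following all edges at light vertices and a few random edges at heavy
ones. It rejects if it sees an induced $H$ with at most one heavy vertex, or many
disjoint induced copies of each component of $H$.

\paragraph*{The decomposition.}
As in~\cite{PY26}, we delete a few edges to obtain a graph $G'$ whose components
are induced subgraphs of the input and have at most one heavy vertex each. Our
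tester never looks at $G'$, so it is enough to prove that $G'$ exists. One
breadth-first search from the heavy vertices does this. The partition oracle, the
multiway cuts, and their local simulation are therefore not needed.

\paragraph*{Copies or covers.}
Fix a connected graph $F$ and a vertex set $U$. We show that either an
exploration has a fair chance of seeing an induced $F$ inside $U$, or a small set
of light vertices, called a \emph{cover}, meets all relevant copies of $F$ in
$G'[U]$. The proof packs copies whose light vertices are nonadjacent as well as
distinct. Branches taken from different copies at one heavy vertex then always
fit together, so no compatibility estimate is required.

\paragraph*{Combining the components.}
The analysis tries greedily to assemble a reason for rejection, and it receives a
cover whenever it gets stuck. In~\cite{PY26}, being stuck is recorded by a set of
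edge edits, and different sets of edits have to be reconciled. Covers can simply
be united. From their union, one two-step repair produces a nearby
induced-$H$-free graph. We do not need to show that only one component of $H$ can
be exceptional, and the repair treats isolated vertices like any other component.

\paragraph*{Ideas taken from earlier work.}
From Peng and Yu~\cite{PY26} we take the form of the decomposition, the threshold
queries and their simulation by sampling, the mixing of branches at a heavy
vertex, and the random choice of a transversal. We also use their idea of seeking
the remaining components among the light non-neighbors of a heavy vertex, and of
adding edges at that vertex when the search fails. Random exploration, and
discarding copies that use too small a share of a vertex's edges, come
from~\cite{CMOS11,CS19}. Our proof of the decomposition adapts an argument of
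Fichtenberger, Levi, Vasudev, and W\"otzel~\cite{FLVW18}, who bound the cut
between two Voronoi cells of a bounded-degree $K_{2,t}$-minor-free graph. We
center the cells at the heavy vertices and bound the endpoints on both sides of
the cut, which removes the dependence on the degree. Cutting at a sparse
breadth-first layer goes back to Baker~\cite{Bak94}.

\paragraph*{Organization.}
Section~\ref{sec:pre} sets up the models and parameters.
Section~\ref{sec:dec} gives the decomposition, and Section~\ref{sec:find}
analyzes one exploration. Section~\ref{sec:tools} contains the two lemmas that
deal with several components. Sections~\ref{sec:tester} and~\ref{sec:rn} prove
Theorems~\ref{thm:al} and~\ref{thm:rn}, respectively.

\section{Preliminaries and access models}\label{sec:pre}

This section fixes the notation, the parameters, and the one operation through
which the tester reads the graph.

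The input $G$ is a simple outerplanar graph on $V=\{1,\dots,n\}$. Degrees and
neighborhoods $\Gamma(v)$ always refer to $G$. We write $\Gamma[X]$ for the set
$X$ together with all its neighbors. A \emph{copy} of $F$ in a graph is a vertex
set that \emph{induces} a graph isomorphic to $F$. If no graph is named, we mean
a copy in $G$. The components of $H$, listed with repetitions, are
$H_1,\dots,H_k$. A component is \emph{nontrivial} if it has an edge.

We use outerplanarity only through two standard facts: $G$ has no $K_{2,3}$
minor, and every minor of $G$ with $m$ vertices has at most $2m$ edges. In
particular, the degrees of $G$ sum to at most $4n$.

\paragraph*{Parameters.}
Set
\[
q:=3h^3,\qquad r:=\lceil 4/\eps\rceil,\qquad d:=64\,hqr^2 .
\]
Since $\ln d\le\sqrt d$ and $18h\le\sqrt d$, we have
\begin{equation}\label{eq:small}
d^{9h}e^{-d}\le e^{-d/2}\le 1/10 .
\end{equation}
Let $S$ be the set of \emph{heavy} vertices, those of degree greater than $d$,
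and let $L:=V\setminus S$ be the set of \emph{light} vertices. Then
$|S|\le4n/d$. For $X\subseteq V$, put
\[
X^+:=L\cap\Gamma[X\cap L].
\]
This set consists of the light vertices of $X$ and their light neighbors, so
$|X^+|\le2d|X|$.

\paragraph*{Query access models.}
The tester knows $n$ and can name any vertex. In the \emph{random-neighbor
model}, a query at $v$ returns an independent uniform neighbor of $v$, or reports
that there is none. In the \emph{adjacency-list model}, a query returns $\deg(v)$
or the $i$th neighbor of $v$. Only queries are counted.

A \emph{probe} of $v$ reports whether $v$ is light or heavy. If $v$ is light, it
returns all of $\Gamma(v)$ in increasing order. If $v$ is heavy, it returns $h$
independent uniform neighbors, drawn afresh at each probe. Thus a probe returns
at most $d$ vertices, and it costs at most $d+1$ adjacency-list queries.

\paragraph*{Property testing.}
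An \emph{$\eps$-tester} accepts each induced-$H$-free input, and rejects each
$\eps$-far input, with probability at least $2/3$. It is \emph{one-sided} if it
never rejects an induced-$H$-free input.

\section{Separating the heavy vertices}\label{sec:dec}

This section constructs the graph $G'$ used in the analysis. The idea is to grow
shallow trees around the heavy vertices. Two such trees can touch only along a
short path in each, so few edges run between them.

\begin{lemma}[Decomposition]\label{lem:dec}
One can delete at most $3n/r$ edges from $G$ to obtain a graph $G'$ with the
following property. If $G'[X]$ is connected, then $G'[X]=G[X]$ and $X$ contains
at most one heavy vertex.
\end{lemma}

\begin{proof}
Run breadth-first search from all of $S$ at once. The \emph{level} of a vertex is
its distance from $S$, possibly infinite. As $G$ has at most $2n$ edges, there is
an $i\in\{0,\dots,r-1\}$ such that at most $2n/r$ edges join levels $i$ and
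$i+1$. The search forest on levels $0,\dots,i$ consists of one tree $T_a$ for
each $a\in S$. Partition $V$ into the vertex sets of these trees and one last
part containing all other vertices. Let $G'$ consist of the edges of $G$ inside
the parts. A set that is connected in $G'$ lies in one part, which gives the
stated property.

At most $2n/r$ edges leave the last part. Now consider two trees $T_a,T_b$ joined
by an edge of $G$. Let $P$ be the smallest subtree of $T_a$ containing all
vertices of $T_a$ that have a neighbor in $T_b$. Every leaf of $P$ has such a
neighbor. If $P$ had three or more leaves, then contracting its non-leaves to one
vertex and $T_b$ to another would give a $K_{2,3}$ minor. So $P$ is a path, and
it has at most $2i+1<2r$ vertices because $T_a$ has depth at most $i$. The same
holds in $T_b$. Hence the edges between $T_a$ and $T_b$ have fewer than $4r$
endpoints in total, and there are at most $8r$ of them.

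Contracting each tree to a vertex shows that at most $2|S|$ pairs of trees are
joined. Thus at most $16r|S|\le64rn/d\le n/r$ edges run between trees.
\end{proof}

We fix this graph $G'$ for the rest of the paper.

\section{Connected graphs: finding a copy or a cover}\label{sec:find}

This section defines the exploration and proves Lemma~\ref{lem:find}, which says
that it finds a connected graph wherever that graph has no small cover.

\begin{algorithm}[$\Explore(v,t)$]
Probe $v$. If $t>0$, call $\Explore(u,t-1)$ for every vertex $u$ returned by the
probe.
\end{algorithm}

An \emph{exploration} is a call $\Explore(x,h)$ for a uniformly random $x\in V$.
It makes at most $1+d+\dots+d^h\le2d^h$ probes. Note that $\Explore(v,t)$ probes
every vertex of any connected set of at most $t+1$ light vertices that contains
$v$.

A set $X$ is \emph{exposed} if all its vertices have been probed and at most one
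of them is heavy. In that case $G[X]$ is known, because every pair in $X$
includes a vertex whose whole neighborhood has been read.

\begin{definition}[Cover]
Let $F$ be a component of $H$ and let $U\subseteq V$. A \emph{cover} for $(F,U)$
is a set of at most $2hn/d^2$ light vertices that meets every copy of $F$ in
$G'[U]$ that has a light vertex.
\end{definition}

\begin{lemma}[Copy or cover]\label{lem:find}
If $(F,U)$ has no cover, then one exploration exposes a copy of $F$ in $G[U]$
with probability at least $d^{-4h}$.
\end{lemma}

\begin{proof}
\emph{Packing.}
Among the copies of $F$ in $G'[U]$ that have a light vertex, take a maximal
family $\mathcal F$ such that the sets $X\cap L$, for $X\in\mathcal F$, are
pairwise disjoint and no edge of $G$ joins two of them. By maximality, every such
copy meets $\bigcup_{X\in\mathcal F}X^+$. This union has at most
$2dh|\mathcal F|$ vertices and is not a cover, so $|\mathcal F|>n/d^3$. By
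Lemma~\ref{lem:dec}, each $X\in\mathcal F$ is a copy of $F$ in $G$ with at most
one heavy vertex. Fix an isomorphism $\phi_X\colon F\to G[X]$.

\emph{Discarding small groups.}
For $a\in S$ and $z\in V(F)$, let $\mathcal F_{a,z}$ be the group of members $X$
with $\phi_X(z)=a$. Discard every group with $|\mathcal F_{a,z}|<\deg(a)/d^4$.
This removes at most $4hn/d^4\le n/(2d^3)$ members, so at least $n/d^4$ remain.
In each remaining member choose a light vertex, adjacent to the heavy vertex of
that member if it has one. The chosen vertices are distinct, so the exploration
starts at one of them with probability at least $d^{-4}$.

\emph{Exploring.}
Condition on starting at the chosen vertex of $X$. If $X\subseteq L$, then $X$ is
exposed. Otherwise $X$ lies in a remaining group $\mathcal F_{a,z}$, and the
exploration calls $\Explore(a,h-1)$. Let $B_1,\dots,B_c$ be the vertex sets of
the components of $F-z$, where $c\le h-1$, and choose a neighbor $w_j\in B_j$ of
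$z$. For each $j$, the vertices $\phi_Y(w_j)$ with $Y\in\mathcal F_{a,z}$ are
distinct, so they form at least a $d^{-4}$ fraction of $\Gamma(a)$. Hence, with
probability at least $d^{-4(h-1)}$, for every $j\le c$ the $j$th neighbor
returned by the probe of $a$ is $\phi_{Y_j}(w_j)$ for some
$Y_j\in\mathcal F_{a,z}$.

Suppose this happens. The branch $\phi_{Y_j}(B_j)$ is a connected set of at most
$h-1$ light vertices, so the call $\Explore(\phi_{Y_j}(w_j),h-2)$ probes all of
it. Each branch is attached to $a$ as $B_j$ is attached to $z$. Two different
branches are disjoint and have no edge between them. If they come from the same
member, this is because that member is an induced copy, and otherwise it follows
from the choice of $\mathcal F$. Thus $a$ and the $c$ branches form an exposed
copy of $F$ in $G[U]$.
\end{proof}

\section{Structural tools for combining components}\label{sec:tools}

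This section proves two lemmas. The first says that many disjoint copies of each
component force a copy of $H$. It is a variant of the transversal bound
of~\cite{PY26} in which different families may overlap.

\begin{lemma}[Independent transversal]\label{lem:trans}
If $G$ contains $q$ pairwise disjoint copies of $H_i$ for every $i$, then $G$
contains a copy of $H$.
\end{lemma}

\begin{proof}
Let $U_i$ be the union of the $q$ copies of $H_i$. Choose one of them, $X_i$,
uniformly and independently for each $i$. Fix $i<j$. Since
$|U_i\cup U_j|\le qh$, the graph $G[U_i\cup U_j]$ has at most $2qh$ edges. So at
most $5qh$ pairs $(u,v)\in U_i\times U_j$ satisfy $u=v$ or $uv\in E(G)$. Each
pair lies in $X_i\times X_j$ with probability $1/q^2$. The probability that some
two chosen copies intersect or are joined by an edge is therefore at most
$\binom h2\cdot5h/q<1$. For any other outcome, $X_1\cup\dots\cup X_k$ is a copy
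of $H$.
\end{proof}

A far graph need not satisfy this hypothesis. In an example from~\cite{PY26}, $G$
is a large star plus many isolated vertices, and $H$ is a three-vertex path plus
an isolated vertex. All copies of the path pass through the center. The second
lemma handles a component whose copies are concentrated on a few heavy vertices
in this way. If none of those vertices has all the other components among its
non-neighbors, then $G$ can be repaired cheaply.

\begin{lemma}[Repair]\label{lem:repair}
Let $H_p$ be a nontrivial component. Let $A\subseteq S$ and $W\subseteq L$
satisfy $|A|\le q$ and $|W|\le4qhn/d^2$. Suppose that
\begin{enumerate}
\item[\textup{(i)}] every copy of $H_p$ in $G'$ meets $A\cup W$; and
\item[\textup{(ii)}] for every $a\in A$ there is an index $i\ne p$ such that
$G'[L\setminus(W\cup\Gamma(a))]$ contains no copy of $H_i$.
\end{enumerate}
Then $G$ is not $\eps$-far.
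\end{lemma}

\begin{proof}
Build a graph $G^*$ from $G'$ in two steps. First delete all edges that meet $W$.
Then join each $a\in A$ to every other vertex of $S\cup W\cup\Gamma(a)$. Outside
$A\cup W$, the graphs $G^*$ and $G'$ agree.

Suppose that $G^*$ contains a copy of $H$, and let $X_i$ be the part that
corresponds to $H_i$. If $X_p$ avoided $A$, it would also avoid $W$, because the
vertices of $W$ are isolated in $G^*-A$ and $H_p$ is nontrivial. It would then be
a copy of $H_p$ in $G'$, contrary to~(i). So $X_p$ contains some $a\in A$. For
every $i\ne p$, the set $X_i$ avoids $a$ and its neighbors in $G^*$. Hence $X_i$
lies in $L\setminus(W\cup\Gamma(a))$ and is a copy of $H_i$ in $G'$. This
contradicts~(ii), so $G^*$ is induced-$H$-free.

An edge of $G$ that is missing from $G^*$ is missing from $G'$ or meets $W$. An
edge of $G^*$ that is missing from $G$ joins $A$ to $S\cup W$. The number of
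edits is therefore at most
\[
\frac{3n}r+d|W|+q\bigl(|W|+|S|\bigr)
\le\frac{3n}r+2d|W|+\frac{4qn}d
\le\frac{3n}r+\frac{12qhn}d
\le\frac{4n}r\le\eps n.\qedhere
\]
\end{proof}

\section{The tester: algorithm and analysis}\label{sec:tester}

This section states the tester and proves Theorem~\ref{thm:al}.

\begin{algorithm}[\textbf{Test}]\label{alg:test}
If $n<d^3$, read the whole graph and answer exactly. Otherwise run $d$
\emph{rounds}, each consisting of $d^{4h+1}$ independent explorations. Reject if
\begin{enumerate}
\item[(a)] some copy of $H$ is exposed; or
\item[(b)] every nontrivial component of $H$ has $q$ pairwise disjoint exposed
copies.
\end{enumerate}
Otherwise accept.
\end{algorithm}

\begin{lemma}[Correctness]\label{lem:correct}
Algorithm~\ref{alg:test} always accepts an induced-$H$-free input. It rejects an
$\eps$-far input with probability at least $9/10$.
\end{lemma}

\begin{proof}
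We may assume that $n\ge d^3$. Then $G$ contains $q$ disjoint copies of $K_1$, so
by Lemma~\ref{lem:trans} rule~(b) applies only if $G$ contains a copy of $H$. The
same is clearly true of rule~(a). This proves the first claim. Now let $G$ be
$\eps$-far.

\emph{Requests.}
For the analysis only, we go through the rounds in order and assign to each a
\emph{request} $(F,U)$, determined by $G$ and the earlier rounds. If the round
exposes a copy of $F$ in $G[U]$, one such copy is the \emph{answer}. If it does
not, the answer is a cover for $(F,U)$, provided that one exists. The round is
independent of its request. So by Lemma~\ref{lem:find}, the request goes
unanswered with probability at most
\[
(1-d^{-4h})^{d^{4h+1}}\le e^{-d}.
\]
The two stages below make at most $kq$ requests each, and $2kq\le d$.
By~\eqref{eq:small}, all requests are answered with probability at least $9/10$.
Suppose that they are all answered and yet the tester accepts. We derive a
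contradiction.

\emph{Stage 1: collect disjoint copies.}
Take the nontrivial components $H_i$ in turn. For each, repeatedly request
$(H_i,U)$, where $U$ is $V$ minus the copies already collected for this index
$i$, until there are $q$ copies. As rule~(b) does not apply, some answer is a
cover, and we end the stage there. We now have a nontrivial component $H_p$,
disjoint exposed copies $C_1,\dots,C_t$ of $H_p$ with $0\le t<q$, and a cover
$W_0$ for $(H_p,V\setminus\bigcup_jC_j)$.

\emph{Stage 2: try to extend each copy.}
For each $j=1,\dots,t$, start with $D_j:=C_j$. For each $i\ne p$ in turn, request
$(H_i,L\setminus\Gamma[D_j])$. If the answer is a copy, add it to $D_j$, and if
it is a cover, stop working on this $j$. Each added copy is light and has no edge
to the previous $D_j$. So if every answer were a copy, $D_j$ would become an
exposed copy of $H$ and rule~(a) would apply. Therefore we end with a set
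$D_j\supseteq C_j$ of at most $h$ vertices, an index $i(j)\ne p$, and a cover
$W_j$ for $(H_{i(j)},L\setminus\Gamma[D_j])$.

\emph{The repair.}
Put
\[
A:=S\cap\bigcup_{j=1}^tC_j,\qquad
W:=W_0\cup\bigcup_{j=1}^t\bigl(W_j\cup D_j^+\bigr).
\]
Each $C_j$ has at most one heavy vertex, so $|A|\le q$. Since $n\ge d^3$, we have
$|W|\le q(2hn/d^2+2dh)\le4qhn/d^2$. We check the two conditions of
Lemma~\ref{lem:repair}.

For~(i), a copy of $H_p$ in $G'$ has at least two vertices, and hence has a light
vertex by Lemma~\ref{lem:dec}. It therefore meets $W_0$ or some $C_j$, and
$C_j\subseteq A\cup D_j^+$.

For~(ii), let $a\in A$, say $a\in C_j$. Then $a$ is the only heavy vertex of
$D_j$, so $L\cap\Gamma[D_j]\subseteq D_j^+\cup\Gamma(a)$. Hence
$L\setminus(W\cup\Gamma(a))$ is a subset of $L\setminus\Gamma[D_j]$ that avoids
the cover $W_j$. It contains no copy of $H_{i(j)}$ in $G'$.

Lemma~\ref{lem:repair} now shows that $G$ is not $\eps$-far, a contradiction.
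\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:al}]
Use Algorithm~\ref{alg:test} and Lemma~\ref{lem:correct}. If $n<d^3$, reading the
graph takes at most $5d^3$ queries. Otherwise there are at most
$d\cdot d^{4h+1}\cdot2d^h=2d^{5h+2}$ probes, each costing at most $d+1$ queries.
The bound follows because $d=O_H(\eps^{-2})$.
\end{proof}

\section{From adjacency lists to random neighbors}\label{sec:rn}

This section proves Theorem~\ref{thm:rn} by simulating each probe with repeated
sampling.

\begin{proof}[Proof of Theorem~\ref{thm:rn}]
Suppose first that $n<d^3$. Query every vertex $d^4$ times and answer according
to the graph seen. A given edge is missed with probability at most
$(1-1/n)^{d^4}\le e^{-d}$, and there are at most $2d^3$ edges.
By~\eqref{eq:small}, the answer is correct with probability at least $9/10$. This
case uses at most $d^7$ queries.

For $n\ge d^3$, run Algorithm~\ref{alg:test} and simulate each probe of a vertex
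$v$ by $(d+1)^3$ fresh queries at $v$. If more than $d$ distinct neighbors
appear, report that $v$ is heavy and return the first $h$ samples. Otherwise
report that $v$ is light and return the neighbors seen. The simulated probe is
correct if at least $\mu:=\min\{\deg(v),d+1\}$ distinct neighbors appear.

While fewer than $\mu$ neighbors have appeared, each query gives a new one with
probability at least $1/(d+1)$. Split the queries into $d+1$ blocks of length
$(d+1)^2$. A block that starts with fewer than $\mu$ neighbors seen gives no new
one with probability at most $e^{-d}$. So the simulated probe is incorrect with
probability at most $(d+1)e^{-d}$, whatever happened before it.

Compare this run with an exact run that uses the same starting vertices and the
same first $h$ samples at each probe of a heavy vertex. The two runs agree unless
some simulated probe is incorrect. By~\eqref{eq:small}, that has probability at
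most
\[
2d^{5h+2}(d+1)e^{-d}\le d^{9h}e^{-d}\le1/10 .
\]
By Lemma~\ref{lem:correct}, an induced-$H$-free input is accepted with
probability at least $9/10$, and an $\eps$-far input is rejected with probability
at least $8/10$. Even an incorrect probe returns at most $d$ vertices, so the
number of queries is always at most $2d^{5h+2}(d+1)^3=O_H(\eps^{-10h-10})$.
\end{proof}

\end{document}
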